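\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\unit}{\mathds{1}}
\newcommand{\ob}[1]{\mathsf{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\OBC}{\mathcal{OBC}}
\newcommand{\AOBC}{\mathcal{AOBC}}
\newcommand{\END}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\dia}[1]{\begin{tikzpicture}[baseline=4pt,scale=.5,thick]#1\end{tikzpicture}}

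\begin{document}

\title[A short proof of the basis theorem for $\AOBC$]{A short proof of the basis theorem for the degenerate affine oriented Brauer-Clifford supercategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brundan, Comes and Kujawa that normally ordered diagrams are bases for the morphism spaces of the degenerate affine oriented Brauer-Clifford supercategory. A polarization identity on tensor space replaces every dot by a diagonal matrix, and linear independence is then read off from one matrix entry. No enveloping algebra or Verma supermodule is needed. We also deduce the basis theorem for the cyclotomic quotients directly from the affine one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Throughout, $\kk$ is a commutative ring in which $2$ is invertible, for instance a field of characteristic different from two. The degenerate affine oriented Brauer-Clifford supercategory $\AOBC$ was defined by Brundan, Comes and Kujawa \cite{BCK}. Its morphisms are combinations of oriented string diagrams carrying even black dots and odd white dots. The main result of \cite{BCK} says that the normally ordered diagrams form bases for its morphism spaces. We reprove this as Theorem~\ref{T:main}.

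The difficulty is linear independence, and our argument for it is as follows. Let $V$ be the natural supermodule for the Lie superalgebra $\fq(n)$, and let $W$ be the sum of $V$ and a trivial supermodule. Place $k$ copies of $W$ to the right of a diagram. Each black dot then acts as a sum of terms, and each term touches at most one of the copies. Now apply to every copy a weighted trace $E$ satisfying $E(1_W)=0$. A term survives only if all $k$ copies have been touched. So diagrams with fewer than $k$ black dots are killed. In a diagram with exactly $k$ black dots, each copy is touched once, and the effect is to replace every black dot by
\[
D=\operatorname{diag}(\lambda_1,\dots,\lambda_n,-\lambda_1,\dots,-\lambda_n),
\]
where the $\lambda_i$ are the weights of $E$. After this substitution the diagrams are visibly independent.

\subsection{Relation to earlier work}
The closest work is \cite{BCK}, which follows the treatment of the affine oriented Brauer category in \cite{BCNR}. We keep three of its ideas: the action on $\fq(n)$-supermodules, the detection of bubbles by power sums, and base change from characteristic zero. What we need of these is proved below. The proof in \cite{BCK} goes on to construct a generic Verma supermodule from the PBW theorem and the triangular decomposition, bounds degrees on it by means of commutator formulas, passes to filtered superfunctors, reduces to $\End(\up^r)$, and compares leading monomials. Here all of that is replaced by Lemma~\ref{L:polar} and one matrix entry. The list of dot-sliding relations used there for spanning is replaced by the observation that $\gr\AOBC$ is symmetric monoidal.

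There are two other general methods for basis theorems of this kind. For Heisenberg categories, of which $\AOBC$ is a Clifford analogue at central charge zero \cite{BSav}, Brundan, Savage and Webster combine a categorical comultiplication with actions on modules over cyclotomic algebras \cite{BSW1,BSW2}. For unoriented categories of affine Brauer type, Barbier and Schelstraete develop a rewriting theory and resolve a list of critical branchings \cite{BSch}. We use neither method.

Polarization is an old idea. Lemma~\ref{L:polar} adapts the classical argument that, in characteristic zero, the tensor powers of a faithful module separate the elements of an enveloping algebra (cf.\ \cite{HC}). Khovanov's proof of the independence of bubbles in his Heisenberg category \cite{Kh}, which counts the points moved by a permutation, is in the same spirit. Giving distinct strands distinct basis vectors is a standard device of Schur-Weyl duality.

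The only results that we quote are the presentation of the oriented Brauer category, which has no dots, and the coherence theorem for rigid symmetric monoidal categories. They are stated in \S\ref{SS:def} and \S\ref{SS:coherence}.

\subsection{Cyclotomic quotients}
A basis theorem for the cyclotomic quotients $\OBC^f$ is proved in \cite[\S8]{BCK} using symmetric functions and the basis theorem for cyclotomic Sergeev superalgebras, and in \cite{GRSS} using parabolic category $\mathcal O$. In Section~\ref{S:cyc} we derive it from Theorem~\ref{T:main} and one commutation relation on two strands. That section plays no part in the proof of the main result.

\section{Monoidal supercategories}

\subsection{Conventions}
Our terminology is that of \cite{BE}. We write $|g|$ for the parity of a homogeneous morphism and denote composition by juxtaposition. The super-interchange law is
\[
(g\otimes h)(g'\otimes h')=(-1)^{|h||g'|}\,gg'\otimes hh'.
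\]
Tensor products of linear maps obey the usual sign rule. Diagrams are read upwards, and the monoidal supercategory of endosuperfunctors of $\mathcal C$ is denoted $\END(\mathcal C)$.

\subsection{Coherence}\label{SS:coherence}
Let $P$ be an object with a dual in a symmetric monoidal category. Consider a string diagram made of crossings, cups, caps and endomorphisms of $P$. We call its strands \emph{arcs} if they have endpoints and \emph{bubbles} otherwise. The theorem of Kelly and Laplaza \cite[Theorem 8.2]{KL} implies that the morphism represented by the diagram depends only on
\begin{itemize}
\item[$\diamond$] the matching of the endpoints by the arcs,
\item[$\diamond$] the composite of the endomorphisms along each arc, and
\item[$\diamond$] the multiset of composites around the bubbles, read from any starting point.
\end{itemize}
A bubble with composite $z$ contributes the trace of $z$ as a tensor factor.

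The same is true \emph{up to sign} in a symmetric monoidal supercategory, for homogeneous endomorphisms and even cups and caps. Indeed, homogeneous morphisms modulo sign form an ordinary symmetric monoidal category. We refer to this statement as \emph{coherence}.

\section{The degenerate affine oriented Brauer-Clifford supercategory}

\subsection{The supercategory $\AOBC$}\label{SS:def}
We give names to the generators of \cite[Definition 3.7]{BCK}:
\[
\eta=\dia{\draw[->](1,.8) arc(0:-180:.5);}\,,\quad
\ep=\dia{\draw[->](1,.2) arc(0:180:.5);}\,,\quad
s=\dia{\draw[->](0,0)--(1,1);\draw[->](1,0)--(0,1);}\,,\quad
\tau=\dia{\draw[->](0,0)--(1,1);\draw[<-](1,0)--(0,1);}\,,\quad
x=\dia{\draw[->](0,0)--(0,1);\fill(0,.4) circle(.16);}\,,\quad
c=\dia{\draw[->](0,0)--(0,1);\draw[fill=white](0,.4) circle(.14);}\,.
\]

\begin{definition}
$\AOBC$ is the $\kk$-linear strict monoidal supercategory with generating objects $\up,\down$, even generating morphisms $\eta:\unit\to\up\down$, $\ep:\down\up\to\unit$, $s:\up\up\to\up\up$, $\tau:\up\down\to\down\up$, $x:\up\to\up$, and an odd generating morphism $c:\up\to\up$. With the notation
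\[
\eta'=\tau\eta,\qquad \tr(z)=\ep(1\otimes z)\eta'\quad\text{for }z\in\End(\up),
\]
the relations are
\begin{gather}
s^2=1,\qquad (s\otimes1)(1\otimes s)(s\otimes1)=(1\otimes s)(s\otimes1)(1\otimes s),\label{R1}\\
(1\otimes\ep)(\eta\otimes1)=1_\up,\qquad(\ep\otimes1)(1\otimes\eta)=1_\down,\label{R2}\\
\tau\text{ is a two-sided inverse of }(\ep\otimes1\otimes1)(1\otimes s\otimes1)(1\otimes1\otimes\eta),\label{R3}\\
c^2=1,\qquad s(c\otimes1)=(1\otimes c)s,\qquad\tr(c)=0,\label{R4}\\
xc=-cx,\qquad(x\otimes1)s-s(1\otimes x)=1-c\otimes c.\label{R5}
\end{gather}
Omitting $x$ and \eqref{R5} gives the \emph{oriented Brauer-Clifford supercategory} $\OBC$.
\end{definition}

By \cite[Theorem 1.1]{BCNR}, the generators $\eta,\ep,s,\tau$ and relations \eqref{R1}--\eqref{R3} present the oriented Brauer category. This is a rigid symmetric monoidal category whose symmetry restricts to $s$ on $\up\up$ and to $\tau$ on $\up\down$. In it, a diagram depends only on its matching and its number of bubbles.

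\subsection{Diagrams and shapes}
A \emph{diagram} is a formal composite of \emph{layers} $1_{\ob e}\otimes g\otimes1_{\ob e'}$, where $g$ is a generator and $\ob e,\ob e'$ are words in $\up,\down$. The remaining cups, caps and crossings, and dots on downward strands, are abbreviations for such composites. The \emph{degree} of a diagram is its number of black dots. Let $\Hom(\ob a,\ob b)_{\le k}$ be the span of the diagrams $\ob a\to\ob b$ of degree at most $k$. This filtration has an associated graded monoidal supercategory $\gr\AOBC$.

Attach to each strand the pair $(m,e)$, where $m$ is its number of black dots and $e\in\{0,1\}$ is the parity of its number of white dots. The \emph{shape} of a diagram consists of its matching, the pair attached to each arc, and the multiset of pairs attached to the bubbles. A shape, or a diagram, is \emph{admissible} if every bubble has $m$ odd and $e=0$.

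In a \emph{normally ordered} diagram \cite[Definition 3.8]{BCK}, each arc has its black dots at its incoming end and at most one white dot, at its outgoing end. The bubbles are of the form $\tr(x^m)$ with $m$ odd and lie at the right edge. Two such diagrams are \emph{equivalent} when they have the same shape. Thus the equivalence classes correspond bijectively to the admissible shapes. Here is the main result.

\begin{theorem}\label{T:main}
Let $\ob a,\ob b$ be words in $\up,\down$. Any set consisting of one diagram $\ob a\to\ob b$ of each admissible shape is a $\kk$-basis of $\Hom_{\AOBC}(\ob a,\ob b)$. In particular, the equivalence classes of normally ordered diagrams give a basis.
\end{theorem}

\subsection{Normally ordered diagrams span}
By induction on degree, the following lemma shows that any set as in Theorem~\ref{T:main} spans, and that its members of degree at most $k$ span $\Hom(\ob a,\ob b)_{\le k}$.

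\begin{lemma}\label{L:span}
Modulo diagrams of lower degree, a diagram is determined up to sign by its shape, and it is zero unless it is admissible.
\end{lemma}

\begin{proof}
Work in $\gr\AOBC$ and let $y\in\{c,x\}$. By \eqref{R4}, \eqref{R5} and $s^2=1$, the dot $y$ slides along either strand of $s$. By \eqref{R3} it slides along the upward strand of $\tau^{-1}$, hence also along that of $\tau$. So the symmetry of the oriented Brauer category is natural with respect to every generator, and $\gr\AOBC$ is a symmetric monoidal supercategory. The dots along any strand compose to $\pm c^ex^m$, so the first assertion follows from coherence.

Let $y^*=(\ep\otimes1)(1\otimes y\otimes1)(1\otimes\eta)\in\End(\down)$. By \eqref{R2} we have $\ep(1\otimes y)=\ep(y^*\otimes1)$ and $(y\otimes1)\eta=(1\otimes y^*)\eta$. Composing the latter with $\tau$ gives
\begin{equation}\label{E:cup}
(1\otimes y)\eta'=(y^*\otimes1)\eta'.
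\end{equation}
Therefore, for homogeneous $z\in\End(\up)$,
\[
\tr(yz)=\ep(y^*\otimes1)(1\otimes z)\eta'=(-1)^{|y||z|}\ep(1\otimes z)(y^*\otimes1)\eta'=(-1)^{|y||z|}\tr(zy).
\]
It follows that
\begin{align}
\tr(x^m)&=\tr(c\cdot cx^m)=-\tr(cx^mc)=-\tr(x^m)&&\text{for $m$ even},\label{E:even}\\
\tr(cx^m)&=\tr(x\cdot cx^{m-1})=-\tr(cx^m)&&\text{for $m\ge1$}.\notag
\end{align}
These bubbles vanish because $2$ is invertible, and $\tr(c)=0$ by \eqref{R4}. This proves the second assertion.
\end{proof}

For use in Section~\ref{S:cyc}, note that \eqref{E:cup} for $y=c$ has degree zero and so holds in $\AOBC$ itself. Hence so does \eqref{E:even}.

\section{Connection to the Lie superalgebra of type Q}\label{S:Q}

In this section $\AOBC$ is defined over $\Z[\frac12]$. Superspaces are over the field $K=\Q(\lambda_1,\dots,\lambda_n)$, where the $\lambda_i$ are indeterminates.

\subsection{The monoidal superfunctor $\Psi$}
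Let $V$ have even basis vectors $v_1,\dots,v_n$ and odd basis vectors $v_{\bar1},\dots,v_{\bar n}$. For a word $\ob a$, let $V^{\ob a}$ be the tensor product obtained by reading $\up$ as $V$ and $\down$ as $V^*$. Interpret $\eta$ and $\ep$ as coevaluation and evaluation, $s$ and $\tau$ as graded flips, and $c$ as the odd involution $v_i\leftrightarrow v_{\bar i}$. Then $\tr$ is the supertrace, and \eqref{R1}--\eqref{R4} hold. All five maps are homomorphisms for the Lie superalgebra $\fq=\{y\in\End(V)\mid[y,c]=0\}$.

Set $\Omega=(1-c\otimes c)s\in\End(V)\otimes\End(V)$. From \eqref{R4} we get
\begin{align}
(1\otimes c)\Omega&=(c\otimes1+1\otimes c)s=\Omega(1\otimes c),\label{E:Om1}\\
(c\otimes1)\Omega&=(c\otimes1-1\otimes c)s=-\Omega(c\otimes1).\label{E:Om2}
\end{align}
By \eqref{E:Om1} we may write $\Omega=\sum_\alpha a_\alpha\otimes y_\alpha$ with $y_\alpha\in\fq$ and $|a_\alpha|=|y_\alpha|$. So for every $\fq$-supermodule $M$, the element $\Omega$ defines an even operator $\Omega_M$ on $V\otimes M$, natural in $M$. The following action is, up to normalization, that of \cite[Theorem 4.4]{BCK}.

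\begin{proposition}
There is a monoidal superfunctor $\Psi:\AOBC\to\END(\fq\text{\rm-smod})$ with $\Psi(\ob a)=V^{\ob a}\otimes-$, $\Psi(x)_M=\Omega_M$, and $\Psi(g)_M=g\otimes1_M$ for the other generators $g$.
\end{proposition}

\begin{proof}
Since $s$ and $c\otimes c$ are $\fq$-homomorphisms, $\Omega$ commutes with the action of each $y\in\fq$ on $V\otimes V$. That is,
\[
\sum_\alpha\Big([y,a_\alpha]\otimes y_\alpha+(-1)^{|y||a_\alpha|}a_\alpha\otimes[y,y_\alpha]\Big)=0.
\]
This is an identity in $\End(V)\otimes\fq$, so it shows that every $\Omega_M$ is a $\fq$-homomorphism. It remains to check \eqref{R5}. The first relation follows from \eqref{E:Om2}. As $\fq$ acts on $V\otimes M$ by the Leibniz rule,
\[
\Omega_{V\otimes M}=\Omega\otimes1+(s\otimes1)(1\otimes\Omega_M)(s\otimes1).
\]
Multiplying on the right by $s\otimes1$ gives the second relation.
\end{proof}

\subsection{Polarization}
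Let $W=V\oplus Kv_0$, where $v_0$ is even and is killed by $\fq$. Put $\lambda_0=-(\lambda_1+\dots+\lambda_n)$ and define
\[
E:\End(W)\to K,\qquad E(z)=\sum_{i=0}^n\lambda_iz_{ii},
\]
where $z_{ii}$ is the diagonal entry of $z$ at the even vector $v_i$. Then $E$ vanishes on odd maps and $E(1_W)=0$.

Set $D=(1\otimes E)(\Omega_W)=\sum_\alpha E(y_\alpha)a_\alpha$. We have $\Omega_W(v\otimes v_0)=0$, and $\Omega_W(v\otimes v_i)=v_i\otimes v-v_{\bar i}\otimes cv$ for $1\le i\le n$. Taking the coefficient of $v_i$ in the second factor gives
\begin{equation}\label{E:D}
Dv_i=\lambda_iv_i,\qquad Dv_{\bar i}=-\lambda_iv_{\bar i}.
\end{equation}
For a diagram $d:\ob a\to\ob b$, let $[d]:V^{\ob a}\to V^{\ob b}$ be the linear map obtained by interpreting $x$ as $D$ and the other generators as above. This is a function of the diagram, not of the morphism that it represents.

For a morphism $g:\ob a\to\ob b$, the map $\Psi(g)_{W^{\otimes k}}$ lies in $\Hom(V^{\ob a},V^{\ob b})\otimes\End(W)^{\otimes k}$. We may therefore define a linear map
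\[
\pi_k:\Hom_{\AOBC}(\ob a,\ob b)\to\Hom(V^{\ob a},V^{\ob b}),\qquad
\pi_k(g)=(1\otimes E^{\otimes k})\big(\Psi(g)_{W^{\otimes k}}\big).
\]

\begin{lemma}\label{L:polar}
For a diagram $d$, we have $\pi_k(d)=0$ if $\deg d<k$, and $\pi_k(d)=k!\,[d]$ if $\deg d=k$.
\end{lemma}

\begin{proof}
A layer without a black dot acts as the identity on the factors $W^{\otimes k}$. A layer $1_{\ob e}\otimes x\otimes1_{\ob e'}$ acts as $1\otimes\Omega_{V^{\ob e'}\otimes W^{\otimes k}}$. By the Leibniz rule this is $T_0+T_1+\dots+T_k$, where $T_0$ acts as the identity on $W^{\otimes k}$ and
\[
T_j=\sum_\alpha(1_{V^{\ob e}}\otimes a_\alpha\otimes1_{V^{\ob e'}})\otimes\big(1_W^{\otimes(j-1)}\otimes y_\alpha\otimes1_W^{\otimes(k-j)}\big)\qquad(1\le j\le k).
\]
Multiplying out the layers expresses $\Psi(d)_{W^{\otimes k}}$ as a sum over all functions from the black dots of $d$ to $\{0,1,\dots,k\}$. If a function misses some $j\ge1$, then its term has $1_W$ in the $j$th factor and is killed by $E$. When $\deg d<k$, this disposes of every term.

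When $\deg d=k$, what remains are the $k!$ bijections onto $\{1,\dots,k\}$. For each of these, every copy of $W$ receives a single $y_\alpha$. The odd $y_\alpha$ are killed by $E$, and the even ones produce no signs. So applying $E^{\otimes k}$ replaces each black dot by $\sum_\alpha E(y_\alpha)a_\alpha=D$, and the result is $[d]$.
\end{proof}

\section{Proof of the main result}

\subsection{Proof of Theorem~\ref{T:main} over $\Z[\frac12]$}
By Lemma~\ref{L:span}, only linear independence is left. Suppose that $\sum_d\kappa_d\,d=0$, where $d$ runs over a nonempty finite set of diagrams $\ob a\to\ob b$ with distinct admissible shapes, and every $\kappa_d$ is nonzero. Choose $d_0$ in this set of maximal degree $k$, number its arcs $1,\dots,r$, and take $n>r+k$. Applying $\pi_k$ and dividing by $k!$ gives
\begin{equation}\label{E:rel}
\sum_{\deg d=k}\kappa_d\,[d]=0.
\end{equation}

A matrix entry of a map $V^{\ob a}\to V^{\ob b}$ is specified by labelling the endpoints with elements of $\{1,\dots,n,\bar1,\dots,\bar n\}$. Label the incoming end of the $i$th arc of $d_0$ by $i$. Label its outgoing end by $i$ if that arc has $e=0$, and by $\bar i$ if it has $e=1$.

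By coherence, the resulting entry of $[d]$ is, up to sign, a product over the strands of $d$. An arc contributes the entry of $c^eD^m$ from its incoming label to its outgoing label. A bubble, which has an odd number $j$ of black dots, contributes the supertrace of $D^j$. By \eqref{E:D},
\[
c^eD^mv_i=\lambda_i^m\,c^ev_i,\qquad\tr(D^j)=2p_j,\quad\text{where }p_j=\lambda_1^j+\dots+\lambda_n^j.
\]
So the entry is zero unless $d$ has the same matching as $d_0$ and the same value of $e$ on each arc. In that case it equals
\begin{equation}\label{E:entry}
\pm2^q\,\lambda_1^{m_1}\cdots\lambda_r^{m_r}\,p_{j_1}\cdots p_{j_q},
\end{equation}
where $m_1,\dots,m_r$ count the black dots on the arcs of $d$, and $j_1,\dots,j_q\le k$ count those on its bubbles. These numbers determine the rest of the shape of $d$.

The polynomials $\lambda_1,\dots,\lambda_r,p_1,\dots,p_k$ are algebraically independent over $\Q$, because the first $k$ power sums in $\lambda_{r+1},\dots,\lambda_n$ are. Hence the entries \eqref{E:entry} for different $d$ are linearly independent over $\Q$. Now \eqref{E:rel} gives $\kappa_{d_0}=0$, a contradiction.\qed

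\subsection{Arbitrary ground rings}
The presentation of $\AOBC$ is defined over $\Z[\frac12]$. So its morphism spaces over $\kk$ are obtained from those over $\Z[\frac12]$ by applying $\kk\otimes-$, and bases go to bases. This completes the proof of Theorem~\ref{T:main}. The same base change applies if $\kk$ is a supercommutative superring containing $\frac12$.\qed

\begin{corollary}
Any set consisting of one diagram $\ob a\to\ob b$ of each shape with no bubbles and no black dots is a basis of $\Hom_{\OBC}(\ob a,\ob b)$.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{L:span}, with $x$ omitted, shows that the set spans. Its image in $\AOBC$ is linearly independent by Theorem~\ref{T:main}.
\end{proof}

\begin{remark}
The hypothesis $\frac12\in\kk$ is necessary. Over a field $F$ of characteristic two there are no signs, and $\up\mapsto F^2$, $c\mapsto1$, $x\mapsto\operatorname{diag}(1,0)$ defines a monoidal functor from $\AOBC$ to ungraded vector spaces. It sends the odd morphism $\tr(cx)$ to $1$, whereas all admissible diagrams $\unit\to\unit$ are even. So these diagrams do not span over $F$, nor over any ring mapping to $F$. In particular, the integral statements in \cite[Theorem 6.3 and Corollary 6.4]{BCK} should be read with $2$ inverted, as is done in \cite{GRSS}.
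\end{remark}

\section{Cyclotomic quotients}\label{S:cyc}

\subsection{Bases for cyclotomic quotients}
Let $f\in\kk[t]$ be monic of degree $\ell$ with $f(-t)=(-1)^\ell f(t)$. The left tensor ideal $\mathcal I$ generated by $f(x)$ is spanned by the morphisms $g(1_{\ob e}\otimes f(x))h$. Set $\OBC^f=\AOBC/\mathcal I$. Call an admissible shape \emph{reduced} if every arc and every bubble has fewer than $\ell$ black dots. The following is \cite[Theorem 7.1]{BCK}.

\begin{theorem}\label{T:cyc}
Any set consisting of one diagram $\ob a\to\ob b$ of each reduced shape is a basis of $\Hom_{\OBC^f}(\ob a,\ob b)$.
\end{theorem}

We need one relation, familiar from the theory of affine Sergeev superalgebras \cite{Naz}.

\begin{lemma}\label{L:comm}
In $\AOBC$, the crossing $s$ commutes with $f(x)\otimes f(x)$.
\end{lemma}

\begin{proof}
Put $x_1=x\otimes1$, $x_2=1\otimes x$ and $C=c\otimes c$. Then $C$ anticommutes with $x_1$, $x_2$ and $s$. Relation \eqref{R5} and its conjugate by $s$ read $x_1s=sx_2+1-C$ and $x_2s=sx_1-1-C$. Hence
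\begin{align*}
x_1x_2s&=sx_2x_1+(1-C)x_1-x_1(1+C)=sx_1x_2,\\
x_1^2s&=sx_2^2+(1-C)x_2+x_1(1-C),\\
x_2^2s&=sx_1^2-x_2(1+C)-(1+C)x_1.
\end{align*}
Adding the last two lines shows that $s$ commutes with $x_1^2+x_2^2$. As $f$ is even or odd, $f(x_1)f(x_2)$ is a polynomial in $x_1x_2$ and $x_1^2+x_2^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:cyc}}
Bending the bottom endpoints up on the left gives an isomorphism $\Hom(\ob a,\ob b)\to\Hom(\unit,\ob a^*\ob b)$. It and its inverse preserve $\mathcal I$, and it induces a bijection on reduced shapes. So we may assume $\ob a=\unit$. Put
\[
u=(1\otimes f(x))\eta',\qquad u_0=(1\otimes x^\ell)\eta',\qquad J_k=\Hom(\down\up,\ob b)_{\le k-\ell}\circ u.
\]
By duality, any $h:\unit\to\ob e\up$ has the form $(h'\otimes1)\eta'$ with $h':\down\to\ob e$, and then $(1_{\ob e}\otimes f(x))h=(h'\otimes1)u$. Thus $\mathcal I(\unit,\ob b)=\bigcup_kJ_k$.

\smallskip
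\noindent\emph{Claim. Let $g:\down\up\to\ob b$ be a diagram such that $gu_0$ has degree $k$. The class of $gu$ in $J_k/J_{k-1}$ is determined up to sign by the shape of $gu_0$, and it is zero unless $gu_0$ is admissible.}
\smallskip

By Lemma~\ref{L:span}, the class depends up to sign only on the shape of $g$, and it is zero unless $g$ is admissible. Call the strand of $gu_0$ containing $u_0$ the \emph{marked} strand. We prove the claim in three steps.

(1) Suppose $g$ is admissible and $gu_0$ is not. Then the marked strand is a bubble, and we may take $g=g_0\,\ep(1\otimes c^ex^m)$, where $e=1$ or $m+\ell$ is even. So $gu=g_0\tr(c^ex^mf(x))$. If $e=1$ this is zero, since $\End(\unit)$ is purely even by Theorem~\ref{T:main}. If $e=0$ it is zero by \eqref{E:even}.

(2) The class depends, up to sign, only on the shape of $gu_0$ together with the choice of marked strand. If the marked strand is a bubble, these data determine the shape of $g$. If it is an arc, they determine that shape except for how the dots of the arc are divided between the two sides of $u_0$. Now \eqref{E:cup} holds exactly for $y=c$. For $y=x$ it holds modulo $\Hom(\unit,\down\up)_{\le0}$, which is spanned by $\eta'$ and $(1\otimes c)\eta'$. Since $f(x)c=\pm cf(x)$, it follows that
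\[
(c^*\otimes1)u=\pm(1\otimes c)u,\qquad(x^*\otimes1)u\in(1\otimes x)u+\kk u+\kk(1\otimes c)u.
\]
So dots can be moved from one side of $u$ to the other, up to sign and modulo $J_{k-1}$.

(3) The choice of marked strand is also irrelevant. Suppose two strands $S\ne S'$ of $gu_0$ each have at least $\ell$ black dots. Choose a diagram $h:\down\down\up\up\to\ob b$ such that $h(1\otimes u_0\otimes1)u_0$ has the shape of $gu_0$, with $S$ passing through the outer cup and $S'$ through the inner one. Put
\[
w=(1\otimes u\otimes1)u=\big(1\otimes1\otimes f(x)\otimes f(x)\big)(1\otimes\eta'\otimes1)\eta'.
\]
Then $hw\equiv h(1\otimes u_0\otimes1)u$ modulo $J_{k-1}$, which is the class with $S$ marked. Let $s^*$ be the crossing on $\down\down$. In the same way, $h(s^*\otimes s)w$ represents the class with $S'$ marked. But $s^*\otimes s$ fixes the nested cups $(1\otimes\eta'\otimes1)\eta'$, so it fixes $w$ by Lemma~\ref{L:comm}. This proves the claim.

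\smallskip
The admissible shapes of the diagrams $gu_0$ are exactly the admissible shapes $\sigma$ that are not reduced. For each such $\sigma$, choose $g_\sigma$ so that $g_\sigma u_0$ has shape $\sigma$. By the claim and induction on $k$, the elements $g_\sigma u$ span $\mathcal I(\unit,\ob b)$. By Theorem~\ref{T:main}, the $g_\sigma u_0$ together with the given reduced diagrams form a basis of $\Hom_{\AOBC}(\unit,\ob b)$. Since $g_\sigma u-g_\sigma u_0$ has lower degree, replacing each $g_\sigma u_0$ by $g_\sigma u$ is a unitriangular change of basis. Hence the reduced diagrams form a basis of the quotient by $\mathcal I(\unit,\ob b)$.\qed

\end{document}
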